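\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\fd}[1]{| #1 \rangle}
\newcommand{\bd}[1]{\langle #1 |}
\newcommand{\fb}[1]{| #1 ]}
\newcommand{\dle}{\sqsubseteq}
\newcommand{\REL}{\mathrm{REL}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newcommand{\cv}{{\smallsmile}}
\newcommand{\sL}{\mathsf{l}}
\newcommand{\sX}{\mathsf{x}}
\newcommand{\sY}{\mathsf{y}}
\newcommand{\sR}{\mathsf{r}}

\title{Optimal Algebraic Conditions for Termination and Commutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

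\maketitle

\begin{abstract}
The wellfounded union theorem and Newman's lemma are brought into optimal form and proved in arbitrary modal Kleene algebras. A commutation condition $ba\le L$ forces the sum of two Noetherian elements to be Noetherian precisely if the language $L$ is contained in $a(a+b)^*+b$, in $ab^*+b^+$ or in $b+bb(a+b)^*$. The answer is the same for relations as for modal Kleene algebras. For a sufficiently large fixed number of elements the corresponding problem is undecidable, and the two settings differ. Newman's lemma is proved without completeness of the test algebra, under the weakest termination hypothesis that can be stated in terms of labels of infinite paths. Its analogue in omega algebra is refuted.
\end{abstract}

\section{Introduction}\label{S:intro}

Modal Kleene algebras combine the regular operations on actions with diamond and box operators on a Boolean algebra of tests. Although their axioms are first-order, they can express termination. Desharnais, M\"oller and Struth~\cite{DMS} used them to prove two classical theorems of abstract rewriting. One is the wellfounded union theorem of Bachmair and Dershowitz~\cite{BD}: if $ba$ is below $a(a+b)^*$, then $a+b$ is Noetherian whenever $a$ and $b$ are. It is proved there for algebras in which all divergences exist. The other is Newman's lemma: if $a+b$ is Noetherian, then local commutation of $a$ and $b$ implies their commutation. It is proved for algebras whose tests form a complete lattice.

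Each theorem thus makes one assumption on the algebra and one on the elements. This paper removes the assumptions on the algebra and determines exactly how far those on the elements can be weakened.

The first contribution concerns the union theorem. For relations, the standard improvement is the \emph{lazy commutation} or \emph{jumping} condition $ba\le a(a+b)^*+b$ of Doornbos, Backhouse, van der Woude and von Karger~\cite{DBW,DvK}. It has been treated algebraically by Struth~\cite{Struth08}, studied further by Dershowitz~\cite{Lazy}, and extended to more than two relations in~\cite{Tri,DDG}. These works give sufficient conditions, and counterexamples to individual weakenings. We determine all conditions of this form.
\begin{enumerate}[(1)]
\item For a language $L$ over $\{a,b\}$, the condition $ba\le L$ yields a union theorem for relations if and only if $L$ is contained in one of
\[
L_1=a(a+b)^*+b,\qquad L_2=ab^*+b^+,\qquad L_3=b+bb(a+b)^*.
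\]
All three conditions work in every modal Kleene algebra (Theorem~\ref{T:class}).
\item No such classification exists for an arbitrary number of elements. For some fixed number of relations, the valid conditions are not recursively enumerable. Hence some of them fail in modal Kleene algebra (Theorem~\ref{T:undec} and Corollary~\ref{C:undec}).
\end{enumerate}

The second contribution concerns Newman's lemma. Completeness of the test algebra is still assumed in its higher-dimensional version by Calk, Goubault, Malbos and Struth~\cite{CGMS}. For relations, Pous~\cite{Pous} has shown that termination of $a^+b^+$ can replace that of $a+b$.
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item Newman's lemma holds in every modal Kleene algebra, and Noetherity of $a^+b^+$ suffices (Theorem~\ref{T:newman}). No weaker restriction on the labels of infinite paths does (Proposition~\ref{P:optimal}).
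\item Newman's lemma fails if termination is expressed by $(a+b)^\omega=0$, even in omega algebras with converse and modal operators (Proposition~\ref{P:omega}). For this reading of termination, that confirms a conjecture of Struth~\cite{Struth06}, as reported in~\cite[Section~11]{DMS}.
\end{enumerate}

Section~\ref{S:mka} collects the algebraic tools. Section~\ref{S:add} proves that the three conditions are sufficient, and Section~\ref{S:obs} that there are no others. Section~\ref{S:many} deals with more than two elements and Section~\ref{S:newman} with Newman's lemma. Section~\ref{S:concl} lists what remains open.

\section{Modal Kleene Algebras}\label{S:mka}

\subsection{Modal Operators}

We use the definitions of~\cite{DMS}. A \emph{Kleene algebra} is an idempotent semiring with an operation ${}^*$ such that $x^*y$ is the least $z$ with $y+xz\le z$, and $yx^*$ is the least $z$ with $y+zx\le z$. We write $x^+=xx^*$. The \emph{tests} are the elements $p\le 1$ that have a complement $\neg p$ relative to $1$. They form a Boolean algebra, in which $p-q$ stands for $p\cdot\neg q$. A Kleene algebra is \emph{modal} if every element $x$ has operators $\fd{x}$ and $\bd{x}$ on tests with
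\begin{equation}\label{eq:dia}
\begin{aligned}
\fd{x}p\le q&\Leftrightarrow \neg q\,x\,p\le 0, &\qquad \fd{xy}p&=\fd{x}\fd{y}p,\\
\bd{x}p\le q&\Leftrightarrow p\,x\,\neg q\le 0, & \bd{xy}p&=\bd{y}\bd{x}p.
\end{aligned}
\end{equation}
The forward box is $\fb{x}p=\neg\fd{x}\neg p$. Diamonds are strict and additive in both arguments. The following laws can be found in~\cite[Sections~2 and~3]{DMS}.
\begin{gather}
\bd{x}p\le q\Leftrightarrow p\le\fb{x}q,\label{eq:gc}\\
\fd{x}p-\fd{x}q\le\fd{x}(p-q),\label{eq:sub}\\
\fd{x^*}p=p+\fd{x}\fd{x^*}p,\qquad q+\fd{x}p\le p\Rightarrow\fd{x^*}q\le p,\label{eq:ind}\\
\fd{x^*}p-p\le\fd{x^*}(\fd{x}p-p).\label{eq:pdl}
\end{gather}
The last one is the induction axiom of dynamic logic. It follows from~\eqref{eq:ind}, since the test $p+\fd{x^*}(\fd{x}p-p)$ is above $p$ and is a pre-fixpoint of $\fd{x}$.

The binary relations on a set $M$ form a modal Kleene algebra $\REL(M)$. Its tests correspond to subsets of $M$, and $\fd{x}p$ and $\bd{x}p$ are the preimage and the image of $p$ under $x$.

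\subsection{The Diamond Preorder}

As in~\cite{DMS}, hypotheses will be imposed on diamonds only. We write $x\dle y$ for $\fd{x}\le\fd{y}$. This is implied by $x\le y$, and in $\REL(M)$ it is equivalent to $x\subseteq y$.

\begin{lem}\label{L:pre}
In a modal Kleene algebra, $\dle$ is a preorder for which addition and multiplication are isotone. It satisfies the left and right induction laws
\[
y+xz\dle z\Rightarrow x^*y\dle z,\qquad y+zx\dle z\Rightarrow yx^*\dle z.
\]
\end{lem}
\begin{proof}
Isotony follows from additivity of diamonds and~\eqref{eq:dia}. Left induction is~\eqref{eq:ind}, applied to the tests $\fd{y}p$ and $\fd{z}p$. By~\eqref{eq:dia}, each of $\fd{x}\le\fd{y}$ and $\bd{x}\le\bd{y}$ says that $pyq\le0$ implies $pxq\le0$ for all tests $p,q$. So $\dle$ does not change when we pass to the opposite algebra, and right induction follows by duality.
\end{proof}

\subsection{Noetherity}

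An element $x$ is \emph{Noetherian} if $p\le\fd{x}p$ implies $p\le0$ for all tests $p$. In $\REL(M)$ this means that there is no infinite $x$-path. Noetherity is downward closed, and $x$ is Noetherian iff $x^+$ is~\cite[Section~4]{DMS}. The next lemma is a form of the connection with L\"ob's formula in~\cite[Section~5]{DMS}.

\begin{lem}\label{L:noe}
If $x$ is Noetherian and $p\le q+\fd{x}p$, then $p\le\fd{x^*}q$.
\end{lem}
\begin{proof}
Put $s=p-\fd{x^*}q$. Then
\[
s=(p-q)-\fd{x}\fd{x^*}q\le\fd{x}p-\fd{x}\fd{x^*}q\le\fd{x}s,
\]
by~\eqref{eq:ind}, the assumption and~\eqref{eq:sub}. Hence $s\le0$.
\end{proof}

\section{Additivity of Termination}\label{S:add}

In this section and the next, $c$ abbreviates $a+b$. We use $a$ and $b$ both as letters and as elements. A regular language over $\{a,b\}$ then denotes an element of any Kleene algebra. By Kozen's completeness theorem~\cite{Kozen}, this element does not depend on the regular expression chosen, and it is isotone in the language. In $\REL(M)$ every language, regular or not, denotes a relation, namely the union of the relations denoted by its words.

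\begin{defi}
Let $K$ and $L$ be languages over $\{a,b\}$. The condition $K\dle L$ is \emph{additive} in an algebra if any two Noetherian elements $a,b$ that satisfy it have a Noetherian sum. It is \emph{additive for relations} if it is additive in every $\REL(M)$.
\end{defi}

The converse implication, from the sum to its summands, always holds. All positive results of this section pass through one criterion.

\begin{prop}\label{P:key}
Let $a$ and $b$ be Noetherian elements of a modal Kleene algebra. If
\begin{equation}\label{eq:key}
ba^*\dle ac^*+b^+,
\end{equation}
then $c$ is Noetherian.
\end{prop}
\begin{proof}
Let $q\le\fd{c}q$ and put $p=\fd{c^*}q$. Then $p\le\fd{c^*c}q=\fd{c}p$ and $\fd{c^*}p=p$. Let $m=p-\fd{a}p$. Since $p\le m+\fd{a}p$, Lemma~\ref{L:noe} gives $p\le\fd{a^*}m$. We calculate
\[
m\le\fd{b}p\le\fd{ba^*}m\le\fd{ac^*}m+\fd{b^+}m\le\fd{a}p+\fd{b^+}m.
\]
The first step holds because $m$ is below $\fd{c}p$ and disjoint from $\fd{a}p$. The third is~\eqref{eq:key}, and the last uses $\fd{c^*}m\le p$. Disjointness from $\fd{a}p$ now gives $m\le\fd{b^+}m$. As $b^+$ is Noetherian, $m=0$, and so $q\le p\le\fd{a^*}0=0$.
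\end{proof}

Passing to $m$ is the algebraic counterpart of a familiar construction, in which an infinite path takes an $a$-step whenever it can do so and remain infinite~\cite{Lazy,Tri}.

\begin{lem}\label{L:three}
Let $a,b$ be elements of a modal Kleene algebra. Each of the following implies~\eqref{eq:key}.
\begin{enumerate}[\rm(1)]
\item $ba\dle L_1=ac^*+b$.
\item $b^+a\dle ac^*+b^+$.
\item $ba\dle L_2=ab^*+b^+$.
\item $ba\dle L_3=b+bbc^*$, and $b$ is Noetherian.
\end{enumerate}
\end{lem}
\begin{proof}
We use Lemma~\ref{L:pre} throughout and write $z=ac^*+b^+$.
\begin{enumerate}[(1)]
\item We have $b+L_1a=b+ac^*a+ba\dle L_1$. Right induction gives $ba^*\dle L_1\le z$.
\item We have $b+za=b+ac^*a+b^+a\dle z$. Right induction gives $ba^*\dle z$.
\item Since $L_2b^*=L_2$, we have $ba+bL_2=ba+(ba)b^*+bb^+\dle L_2$. Left induction gives $b^+a\dle L_2\le z$, so (2) applies.
\item We have $b+L_3c=b+ba+bb+bbc^*c\dle L_3$. Right induction gives $bc^*\dle b+b(bc^*)$. So for each test $q$, the test $p=\fd{bc^*}q$ satisfies $p\le\fd{b}q+\fd{b}p$. By Lemma~\ref{L:noe}, $p\le\fd{b^+}q$. Thus $ba^*\le bc^*\dle b^+$.\qedhere
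\end{enumerate}
\end{proof}

Together with Proposition~\ref{P:key}, this proves the following.

\begin{thm}\label{T:suff}
The conditions $ba\dle L_1$, $ba\dle L_2$ and $ba\dle L_3$ are additive in every modal Kleene algebra.
\end{thm}

The union theorem of~\cite{DMS} is the case $ba\dle ac^*$ in an algebra with divergences. We claim no novelty for the sufficiency of $L_1$~\cite{DBW,DvK,Struth08}. Nor do we for that of $L_2$ in relations: part~(3) of the proof reduces it to lazy commutation of $a$ and $b^+$, and conditions of this kind are studied in~\cite{Lazy}. We have not seen $L_3$ in the literature. The main point, however, is that the list is complete.

\section{Obstructions to Additivity}\label{S:obs}

A language that lies in none of $L_1,L_2,L_3$ does so because of at most two of its words.

\begin{lem}\label{L:obs}
If $L$ is contained in none of $L_1,L_2,L_3$, then it contains a set of one of the forms
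\[
\text{\rm(i) }\{\varepsilon\},\qquad
\text{\rm(ii) }\{baw\},\qquad
\text{\rm(iii) }\{u,\ b^kaw\},\qquad
\text{\rm(iv) }\{ab^iaw,\ b^k\},
\]
where $w$ is a word, $u$ is a word beginning with $a$, $i\ge0$ and $k\ge2$. If $L$ is contained neither in $ac^*+b^+$ nor in $L_3$, then it contains a set of form {\rm(i)}, {\rm(ii)} or {\rm(iii)}.
\end{lem}
\begin{proof}
If (i) and (ii) do not occur, then $L\subseteq ac^*+b+bbc^*$. Since $L\not\subseteq L_3$, some $u\in L$ begins with $a$. If $L\not\subseteq ac^*+b^+$, then some word of $L$ begins with $bb$ and contains an $a$, which gives (iii). This proves the second claim. For the first, it remains to consider $L\subseteq ac^*+b^+$. Then $L\not\subseteq L_1$ provides a word $b^k$ with $k\ge2$, and $L\not\subseteq L_2$ provides a word that begins with $a$ and contains a second $a$. This is (iv).
\end{proof}

The words in these sets can be arbitrarily long. To deal with them uniformly, we use relations in which every point has predecessors of both kinds. Any word can then be traced backwards from any point, so that only a short prefix of it matters.

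\begin{prop}\label{P:models}
For each set $F$ of form {\rm(i)--(iv)} there are Noetherian relations $a,b$ such that $ba\subseteq F$ and $a+b$ has a cycle. For the forms {\rm(i)--(iii)}, even $b^+a^+\subseteq F$.
\end{prop}
\begin{proof}
Let $X=\{x_n:n\in\N\}$, $Y=\{y_n:n\in\N\}$ and $Z=\{z_n:n\in\N\}$ be disjoint copies of $\N$. We write $>_X$ for $\{(x_n,x_m):n>m\}$, and likewise for $Y$, $Z$ and $\N$.

\medskip\noindent
(i) Take $b=\{(0,1)\}$ and $a=\{(1,0)\}$. Then $b^+a^+=\{(0,0)\}$ is below the identity.

\medskip\noindent
(ii) On $M=X\cup Y$ take
\[
b={>_X}\cup(X\times Y),\qquad a={>_Y}\cup(Y\times X).
\]
Both relations are Noetherian, and $x_0\step{b}y_0\step{a}x_0$ is a cycle. Every point has an $a$-predecessor in $Y$, so $ba=X\times M$. Every point also has a $b$-predecessor. Hence $baw=X\times M$ for every word $w$, and this relation contains $b^+a^+$.

\medskip\noindent
(iii) Let $d\ge1$ be the length of $u$. On $M=X\cup Y\cup Z$ take
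\begin{align*}
b&={>_X}\cup\{(y_n,y_m):n\ge m+d\}\cup\bigl(X\times(Y\cup Z)\bigr)\cup(Y\times Z),\\
a&={>_Y}\cup{>_Z}\cup\bigl(Y\times(Z\cup X)\bigr)\cup(Z\times X).
\end{align*}
A $b$-path visits the three sets in the order $X,Y,Z$, and an $a$-path in the order $Y,Z,X$. Within each set the index decreases. So both relations are Noetherian, while $x_0\step{b}y_0\step{a}x_0$ is a cycle. Every point has an $a$-predecessor in $Y$ and a $b$-predecessor in $X$.

A pair in $b^+a^+$ starts in $X$ or in $Y$. By entering $Y$ at a sufficiently large index we see that $X\times Y\subseteq b^k$. Therefore $X\times M\subseteq b^kaw$, which covers the pairs starting in $X$.

By entering $Z$ at a sufficiently large index we see that $Y\times(Z\cup X)\subseteq a^j$ for all $j\ge1$. If $u=a^jbu'$, it follows that $Y\times M\subseteq u$. Otherwise $u=a^d$, and only the pairs $(y_n,y_m)\in b^+a^+$ remain. A path witnessing such a pair stays in $Y$. So $n>m+d$, and $(y_n,y_m)\in a^d$.

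\medskip\noindent
(iv) Put $l=k+i$. On $M=\N\cup\{s_0,\dots,s_l\}$ take
\begin{align*}
b&={>_\N}\cup\{(0,s_0)\}\cup\{(s_j,s_{j+1}):j<l\},\\
a&=\{(n,m)\in\N^2:n\ge m+k\}\cup\{(s_1,s_k)\}\cup\bigl(\{s_2,\dots,s_l\}\times\N\bigr).
\end{align*}
Both relations are Noetherian; for $a$ this uses $k\ge2$. There is a cycle
\[
s_0\step{b}s_1\step{b}s_2\step{a}0\step{b}s_0.
\]
Each $n\in\N$ has predecessors of both kinds in $\N$. Hence $\{s_2,\dots,s_l\}\times\N\subseteq aw'$ for every word $w'$. Now let $x\step{b}y\step{a}z$. Then $y\ne s_0$, and there are four cases.
\begin{enumerate}[--]
\item If $y=s_1$, then $(x,z)=(s_0,s_k)\in b^k$.
\item If $y=s_2$, then $x=s_1$ and $z\in\N$. We have $s_1\step{a}s_k\step{b^i}s_l\step{aw}z$.
\item If $y=s_j$ with $j\ge3$, then $x=s_{j-1}$ and $z\in\N$. So $(x,z)\in aw'$ for $w'=b^iaw$.
\item If $y\in\N$, then $x,z\in\N$ and $x>z+k$. So $(x,z)\in b^k$.\qedhere
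\end{enumerate}
\end{proof}

We arrive at the classification.

\begin{thm}\label{T:class}
For every language $L$ over $\{a,b\}$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $ba\dle L$ is additive for relations.
\item $L$ is contained in $a(a+b)^*+b$, in $ab^*+b^+$ or in $b+bb(a+b)^*$.
\end{enumerate}
If $L$ is regular, they are also equivalent to the following.
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{2}
\item $ba\dle L$ is additive in every modal Kleene algebra.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{T:suff}, (2) implies (1) and, for regular $L$, also (3). Clearly (3) implies (1). If (2) fails, then $L$ contains one of the sets $F$ of Lemma~\ref{L:obs}, and the relations of Proposition~\ref{P:models} refute (1).
\end{proof}

The three languages are pairwise incomparable: $aa$ lies only in $L_1$, $bba$ lies only in $L_3$, and $\{a,bb\}$ is contained only in $L_2$. So none of them can be enlarged by even one word, and there is no weakest additive condition.

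The same models settle other left-hand sides. Part~(2) below includes conditions with left-hand side $b^+a$, such as the semi-commutation considered in~\cite{DMS}.

\begin{cor}\label{C:other}\leavevmode
\begin{enumerate}[\rm(1)]
\item If $v$ is a word of length at least two other than $ab$ and $ba$, then no condition $v\dle L$ is additive for relations.
\item Let $K$ be $b^+a$, $ba^+$ or $b^+a^+$. Then $K\dle L$ is additive for relations iff $L\subseteq ac^*+b^+$ or $L\subseteq L_3$. For regular $L$, it is then additive in every modal Kleene algebra.
\end{enumerate}
\end{cor}
\begin{proof}
(1) If $v$ contains $aa$ or $bb$, it denotes the empty relation on a cycle labelled $ab$. Otherwise it contains $aba$ or $bab$, and denotes the empty relation on a cycle labelled $aabb$. On both cycles $a$ and $b$ are Noetherian.

(2) If $L\subseteq L_3$, apply Theorem~\ref{T:suff}, since $ba\in K$. If $L\subseteq ac^*+b^+$, then~\eqref{eq:key} holds, directly if $K\supseteq ba^+$ and by Lemma~\ref{L:three}(2) if $K=b^+a$. The converse follows from the second claims of Lemma~\ref{L:obs} and Proposition~\ref{P:models}.
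\end{proof}

The left-hand side $ab$ is symmetric to $ba$. Thus we have found all additive conditions whose left-hand side is a single word of length at least two.

\section{Additivity for More than Two Elements}\label{S:many}

The criteria of~\cite{Tri,DDG} for several relations order the relations and constrain each product of a later one with an earlier one. It is natural to hope for an extension of Theorem~\ref{T:class} to all criteria of this shape. We show that there is none.

\begin{defi}
A \emph{commutation system of order $n$} consists of letters $a_1<\dots<a_n$ and, for all $j>i$, a condition $a_ja_i\dle L_{ji}$, where $L_{ji}$ is a regular language over these letters. It is \emph{additive} in an algebra if any Noetherian elements $a_1,\dots,a_n$ that satisfy all its conditions have a Noetherian sum.
\end{defi}

We call the words $a_ja_i$ with $j>i$ \emph{descents}.

We use Minsky's theorem~\cite[Chapter~14]{Minsky}: there is a deterministic two-counter machine $P$ for which the set of $k$ such that $P$ does not halt from the counter values $(k,0)$ is not recursively enumerable. In Minsky's construction, each instruction of the simulated machine is carried out by loops that empty the first counter. So every infinite run of $P$ finds the first counter equal to zero infinitely often.

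By inserting idle steps, we may assume that $P$ acts alternately on the first counter, in states from $Q_1$, and on the second, in states from $Q_2$. Each step tests its counter for zero and, depending on the result, changes it by at most one and selects the next state. The initial state $q_0$ is in $Q_1$. We replace halting by entry into a loop of two new states $h_1\in Q_1$ and $h_2\in Q_2$ that leave the counters unchanged.

The system $C_k$ has the states and four further symbols as its letters, ordered by
\[
Q_1<\sL<\sX<\sY<\sR<Q_2,
\]
and arbitrarily within $Q_1$ and $Q_2$. A word $\sL^s\sX^mq\,\sY^{m'}\sR$ with $s\ge1$ is a \emph{configuration}; it represents state $q$ with counter values $(m,m')$. The steps of $P$ become the conditions
\begin{align*}
\sX q&\dle\sX^eq', & \sL q&\dle\sL\sL\sX^eq' &&(q\in Q_1),\\
q\sY&\dle q'\sY^e, & q\sR&\dle q'\sY^e\sR &&(q\in Q_2).
\end{align*}
In each of them $q'$ is the next state. On the left, a positive counter changes by $e-1$; on the right, a zero counter is set to $e$. As the only exception, the condition for $\sL h_1$ is $\sL h_1\dle\sL h_2$. We add the \emph{start condition}
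\[
\sR\sL\dle\sR\,\sL\sX^kq_0\sR\,\sL,
\]
and require all other descents to be $0$. Each configuration contains exactly one descent, and rewriting it by its condition performs one step of $P$.

\begin{lem}\label{L:nonhalt}
If $P$ does not halt from $(k,0)$, then $C_k$ is additive for relations.
\end{lem}
\begin{proof}
Consider Noetherian relations that satisfy $C_k$. We first show that $\sR\sL$ is empty. Otherwise the start condition provides a path labelled $\sL\sX^kq_0\sR$. Following the run of $P$, we obtain for each of its steps a path with a label $\sL\sX^mq\,\sY^{m'}\sR$. The initial point of this path stays fixed, except when a condition $\sL q\dle\sL\sL\sX^eq'$ is applied. Then we drop the first edge, so that the initial point advances by one $\sL$-step. This happens infinitely often, contradicting Noetherity of $\sL$.

Call the letters up to $\sX$ \emph{low} and the others \emph{high}. Now every product of a high letter with a following low letter is empty. Suppose that the sum has an infinite path. After deleting a prefix, its letters are all low or all high.

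If they are all low, any descent on the path is some $\sX q$ or $\sL q$ with $q\in Q_1$. Replacing it by its right-hand side gives a path on which a letter of $Q_2$ is followed by a low letter. This is impossible. If they are all high, any descent is some $q\sY$ or $q\sR$ with $q\in Q_2$. Unless it stands at the very beginning, replacing it gives a path on which a high letter is followed by a letter of $Q_1$. This is impossible as well.

So the label of the path is eventually non-decreasing, hence eventually constant. This contradicts Noetherity of the individual relations.
\end{proof}

\begin{lem}\label{L:halt}
If $P$ halts from $(k,0)$, then $C_k$ is not additive for relations.
\end{lem}
\begin{proof}
Rewriting from $\sL\sX^kq_0\sR$ produces only finitely many configurations $\lambda_tq_t\rho_t$, where $\lambda_t\in\sL^+\sX^*$ and $\rho_t\in\sY^*\sR$. Take as points all prefixes of the $\lambda_t$ and all suffixes of the $\rho_t$. The empty word is the only point of both kinds. The edges are
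\[
\lambda\step{z}\lambda z,\qquad z\rho\step{z}\rho,\qquad\lambda_t\step{q_t}\rho_t,
\]
where $z$ is a letter, $\lambda z$ is one of the prefixes and $z\rho$ one of the suffixes. The relations $\sL$ and $\sX$ lengthen prefixes, $\sY$ and $\sR$ shorten suffixes, and states lead from non-empty prefixes to non-empty suffixes. So each relation is Noetherian. Their sum is not, since each of the configurations labels a cycle through $\varepsilon$.

It remains to consider two consecutive edges that form a descent. Let $\mu$ be the point between them.

If $\mu$ is a non-empty prefix, it has a single incoming edge, labelled by its last letter. The outgoing edge must then be $\lambda_t\step{q_t}\rho_t$ for some $t$ with $\lambda_t=\mu$ and $q_t\in Q_1$. If $\mu$ is a non-empty suffix, it has a single outgoing edge, and the incoming edge must be $\lambda_t\step{q_t}\rho_t$ for some $t$ with $\rho_t=\mu$ and $q_t\in Q_2$. In both cases the two edges form the descent on the cycle of configuration $t$. The cycle of configuration $t+1$ joins the same end points by the required right-hand side.

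If $\mu=\varepsilon$, the edges are $\sR\step{\sR}\varepsilon\step{\sL}\sL$. Inserting the cycle of the initial configuration between them verifies the start condition.
\end{proof}

The system $C_k$ is computable from $k$, and its order does not depend on $k$. The two lemmas therefore give the following.

\begin{thm}\label{T:undec}
There is an $n$ such that the set of commutation systems of order $n$ that are additive for relations is not recursively enumerable. This holds even if each $L_{ji}$ has at most one word.
\end{thm}

Both halves of Theorem~\ref{T:class} fail for this $n$.

\begin{cor}\label{C:undec}
Let $n$ be as in Theorem~\ref{T:undec}.
\begin{enumerate}[\rm(1)]
\item There is no finite list of commutation systems such that a system of order $n$ is additive for relations iff it is contained componentwise in a member of the list.
\item Some commutation system of order $n$ is additive for relations, but not in all modal Kleene algebras.
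\end{enumerate}
\end{cor}
\begin{proof}
(1) Inclusion of regular languages is decidable, so such a list would decide additivity.

(2) Modal Kleene algebras have a finite first-order axiomatisation, and additivity of a given system is a first-order sentence. So the systems that are additive in all of them form a recursively enumerable set. It is contained in the set of Theorem~\ref{T:undec} and cannot be equal to it.
\end{proof}

\section{Newman's Lemma}\label{S:newman}

We now consider two elements that act from a common source.

\begin{defi}[\cite{DMS}]
Elements $a,b$ of a modal Kleene algebra \emph{locally d-commute} if $\bd{b}\fd{a}\le\fd{a^*}\bd{b^*}$. They \emph{d-commute} if $\bd{b^*}\fd{a^*}\le\fd{a^*}\bd{b^*}$.
\end{defi}

For relations these are the usual notions of local commutation and commutation. The proof of Newman's lemma in~\cite{DMS} applies Noetherity to the supremum of all tests on which $a$ and $b$ commute, and this is why it needs completeness. We instead fix the test to which the two sides of the conclusion are applied. A suitable test for the induction can then be written down as a term.

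\begin{thm}\label{T:newman}
Let $a,b$ be locally d-commuting elements of a modal Kleene algebra. If $a^+b^+$ is Noetherian, in particular if $a+b$ is, then $a$ and $b$ d-commute.
\end{thm}
\begin{proof}
The special case follows from $a^+b^+\le(a+b)^+$. Fix a test $p$ and put
\[
r=\fd{a^*}\bd{b^*}p,\qquad g=\fb{b^*}r,\qquad o=\neg r.
\]
It suffices to show $r\le g$, for then $\bd{b^*}\fd{a^*}p\le\bd{b^*}r\le r$ by~\eqref{eq:gc}.

We have $g\le r$ and $g=\fb{b^*}g$, so $\bd{b^*}g\le g$. Moreover $\bd{b^*}\bd{b^*}p=\bd{b^*}p\le r$, so $\bd{b^*}p\le g$. Hence $r\le\fd{a^*}g\le\fd{a^*}r=r$. With the definition of $g$ this gives
\begin{equation}\label{eq:go}
\fd{a^*}g=\neg o,\qquad\fd{b^*}o=\neg g.
\end{equation}
Local d-commutation yields $\bd{b}\fd{a}g\le\fd{a^*}\bd{b^*}g\le r$. By~\eqref{eq:gc}, this means
\begin{equation}\label{eq:disj}
\fd{a}g\cdot\fd{b}o=0.
\end{equation}
Now consider the tests
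\[
e=r-g=\neg g\cdot\neg o,\qquad e_a=\fd{a}g-g,\qquad e_b=\fd{b}o-o.
\]
By~\eqref{eq:go}, both $e_a$ and $e_b$ are below $e$. By~\eqref{eq:go} and~\eqref{eq:pdl},
\[
e=\fd{a^*}g-g\le\fd{a^*}e_a,\qquad e=\fd{b^*}o-o\le\fd{b^*}e_b.
\]
Thus $e_b\le e_a+\fd{a^+}e_a$ and $e_a\le e_b+\fd{b^+}e_b$. Since $e_ae_b=0$ by~\eqref{eq:disj}, we obtain
\[
e_b\le\fd{a^+}e_a\le\fd{a^+b^+}e_b.
\]
Noetherity gives $e_b=0$. So $e\le\fd{b^*}0=0$, that is, $r\le g$.
\end{proof}

In a transition system, $e$ consists of the states that can reach $g$ by $a$-steps and $o$ by $b$-steps. Local commutation says that no state is a single step away from both. One can therefore move back and forth between $e_a$ and $e_b$ forever, unless $e$ is empty.

For relations, Theorem~\ref{T:newman} is the result of Pous~\cite{Pous}. Its hypothesis excludes exactly the infinite paths with infinitely many steps of both kinds. We show that none of their labels can be spared.

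\begin{prop}\label{P:optimal}
For a set $W$ of infinite words over $\{a,b\}$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item Any two locally commuting relations $a,b$ that have no infinite path with label in $W$ commute.
\item Every word with infinitely many occurrences of both letters has a suffix in $W$.
\end{enumerate}
\end{prop}
\begin{proof}
Under (2), the absence of paths with label in $W$ makes $a^+b^+$ Noetherian, and Theorem~\ref{T:newman} applies.

Conversely, let $w=w_0w_1\cdots$ contain both letters infinitely often and have no suffix in $W$. On $\N\cup\{\bot_a,\bot_b\}$ take the edges $n\step{w_n}n+1$. Add $n\step{b}\bot_b$ if $w_n=a$, and $n\step{a}\bot_a$ if $w_n=b$. From every $n$, both $\bot_a$ is reachable by $a$-steps and $\bot_b$ by $b$-steps. These two points have no successors, so $a$ and $b$ do not commute. They commute locally, since the two successors of $n$ are $n+1$ and one of $\bot_a,\bot_b$. The label of every infinite path is a suffix of $w$. So (1) fails.
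\end{proof}

Finally, Noetherity cannot be replaced by absence of infinite iteration. An \emph{omega algebra}~\cite{Cohen} is a Kleene algebra with an operation ${}^\omega$ such that $x^\omega\le xx^\omega$, and $z\le xz+y$ implies $z\le x^\omega+x^*y$. To state commutation without modal operators, one needs a \emph{converse}: an additive involution ${}^\cv$ that reverses products. The next proposition shows that neither formulation of Newman's lemma holds in this setting.

\begin{prop}\label{P:omega}
There is a modal omega algebra with a converse and a finite test algebra that contains elements $a,b$ with
\[
(a+b)^\omega=0,\qquad b^\cv a\le a^*(b^\cv)^*,\qquad(b^\cv)^*a^*\not\le a^*(b^\cv)^*.
\]
These elements locally d-commute, but do not d-commute.
\end{prop}
\begin{proof}
Let $M=\{1,2,3,4\}$. The elements are the subsets of $M\times M\times\N$, regarded as sets of weighted edges. Addition is union, and
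\[
AB=\{(x,z,i+j):(x,y,i)\in A\text{ and }(y,z,j)\in B\text{ for some }y\}.
\]
The unit is $\{(x,x,0):x\in M\}$, and converse exchanges the first two components. Multiplication distributes over all unions, so $A^*=\bigcup_nA^n$ gives a Kleene algebra. The tests correspond to the subsets of $M$. Preimage and image under the underlying relation, with weights ignored, satisfy~\eqref{eq:dia}.

Let $A^\omega$ be the union of all $D$ with $D\subseteq AD$. Then $A^\omega\subseteq AA^\omega$. If $C\subseteq AC\cup B$, then $D=C\setminus A^*B$ satisfies $D\subseteq AD$, so $C\subseteq A^\omega\cup A^*B$. Hence we have an omega algebra.

We give weight one to the edges of the standard counterexample to Newman's lemma without termination, which also appears in~\cite[Section~11]{DMS}:
\[
a=\{(2,3,1),(3,4,1)\},\qquad b=\{(2,1,1),(3,2,1)\}.
\]
If $D\subseteq(a+b)D$, then $D$ has no triple of least weight. So $(a+b)^\omega=0$. Next,
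\[
b^\cv a=\{(1,3,2),(2,4,2)\}=b^\cv b^\cv+aa.
\]
But $(1,4,3)\in b^\cv aa$, whereas $a^*(b^\cv)^*$ has no triple from $1$ to $4$. The claims about d-commutation follow by ignoring the weights.
\end{proof}

\section{Conclusion}\label{S:concl}

Both rewriting theorems of~\cite{DMS} hold in all modal Kleene algebras, with no appeal to divergences or suprema. The union theorem has exactly three maximal conditions of the form $ba\le L$, and the algebra proves every regular condition of this form that is valid for relations. Newman's lemma holds under the weakest restriction on labels of infinite paths that suffices for relations. For unions of many elements, by contrast, the first-order axioms necessarily miss some relational theorems.

We leave three problems open:
\begin{itemize}
\item the least order at which additivity becomes undecidable, and in particular whether systems of order three admit a finite classification;
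\item a small explicit commutation system that is additive for relations but not in modal Kleene algebra, since Corollary~\ref{C:undec} only shows that some system of this kind exists;
\item whether completeness can also be removed from the coherent Newman's lemma of~\cite{CGMS}, to which Theorem~\ref{T:newman} does not directly apply.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BD}
L.~Bachmair and N.~Dershowitz.
Commutation, transformation, and termination.
In \emph{CADE-8}, LNCS 230, pages 5--20. Springer, 1986.

\bibitem{CGMS}
C.~Calk, E.~Goubault, P.~Malbos and G.~Struth.
Algebraic coherent confluence and higher globular Kleene algebras.
\emph{Logical Methods in Computer Science}, 18(4:9), 2022.

\bibitem{Cohen}
E.~Cohen.
Separation and reduction.
In \emph{MPC 2000}, LNCS 1837, pages 45--59. Springer, 2000.

\bibitem{DDG}
J.~Dawson, N.~Dershowitz and R.~Gor\'e.
Well-founded unions.
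In \emph{IJCAR 2018}, LNCS 10900, pages 117--133. Springer, 2018.

\bibitem{Lazy}
N.~Dershowitz.
On lazy commutation.
In \emph{Languages: From Formal to Natural}, LNCS 5533, pages 59--82. Springer, 2009.

\bibitem{Tri}
N.~Dershowitz.
Tripartite unions.
arXiv:1606.01148, 2016.

\bibitem{DMS}
J.~Desharnais, B.~M\"oller and G.~Struth.
Algebraic notions of termination.
\emph{Logical Methods in Computer Science}, 7(1:1):1--29, 2011.

\bibitem{DBW}
H.~Doornbos, R.~Backhouse and J.~van der Woude.
A calculational approach to mathematical induction.
\emph{Theoretical Computer Science}, 179:103--135, 1997.

\bibitem{DvK}
H.~Doornbos and B.~von Karger.
On the union of well-founded relations.
\emph{Logic Journal of the IGPL}, 6(2):195--201, 1998.

\bibitem{Kozen}
D.~Kozen.
A completeness theorem for Kleene algebras and the algebra of regular events.
\emph{Information and Computation}, 110(2):366--390, 1994.

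\bibitem{Minsky}
M.~L.~Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Pous}
D.~Pous.
New up-to techniques for weak bisimulation.
\emph{Theoretical Computer Science}, 380:164--180, 2007.

\bibitem{Struth06}
G.~Struth.
Abstract abstract reduction.
\emph{Journal of Logic and Algebraic Programming}, 66(2):239--270, 2006.

\bibitem{Struth08}
G.~Struth.
Modal tools for separation and refinement.
\emph{Electronic Notes in Theoretical Computer Science}, 214:81--101, 2008.

\end{thebibliography}

\end{document}
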